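\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Global moduli of toroidal Calabi-Yau orbifolds]{On the global moduli of toroidal Calabi-Yau orbifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

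\begin{abstract}
Donagi, Macerato and Sharpe described the moduli stacks of ten Calabi-Yau quotients of a product of three elliptic curves, studied their Picard groups, and showed that the Hodge bundle has finite order. We give a shorter proof of their theorem. The inverse of their uniformizing map is built directly from three periods, and the finite symmetry groups are found by hand. The ranks of the Picard groups need a correction: the group is finite in nine cases and has rank one in the tenth.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Few moduli spaces of Calabi-Yau threefolds are known globally. Each known example is a test of the prediction from physics \cite{GHKSST} that such a space carries a global K\"ahler potential. The prediction holds whenever some power of the Hodge bundle $\lambda$, the line bundle of holomorphic three-forms, is trivial.

Donagi, Macerato and Sharpe \cite{DMS} carried out this test for orbifolds
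\[
X=(E_1\times E_2\times E_3)/G .
\]
Here the $E_i$ are elliptic curves, and $G$ is an extension of the group $(\Z/2)^2$ of even sign changes by a group of translations. These orbifolds were classified by Donagi and Wendland \cite{DW}. In ten of the families a crepant resolution $\overline X$ has $h^{2,1}=3$. Their labels are
\begin{center}
(0-1), (0-4), (1-1), (1-5), (1-11), (2-1), (2-9), (2-12), (3-5), (4-1).
\end{center}
Varying the $E_i$ gives a family over the cube $\HH^3$ of the upper half plane, with a discrete symmetry group $H'$. Hence there is a map $\mu$ from $[\HH^3/H']$ to the analytic moduli stack $M_X$. The definitions are recalled in Section \ref{sec:spaces}. Our aim is a short proof of the following result.

\begin{thm}\label{main}
Let $X$ belong to one of the ten families.
\begin{enumerate}
\item The map $\mu:[\HH^3/H']\to M_X$ is an isomorphism. So is the map $M_{\overline X,\mathrm{central}}\to M_X$ from the moduli stack of central crepant resolutions.
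\item $\Pic(M_X)\cong H^2(H',\Z)$. This group is finitely generated and has no $p$-torsion for primes $p>3$.
\item Its rank is $1$ in case \textup{(1-11)} and $0$ in the other nine cases.
\item The Hodge bundle $\lambda$ is nontrivial, $\lambda^{\otimes 12}$ is trivial, and the Weil-Petersson metric has a global K\"ahler potential.
\end{enumerate}
\end{thm}

Parts (1), (2) and (4) are the assertions of \cite{DMS}. Part (3) corrects \cite[Table 2]{DMS}, according to which the Picard group is infinite in nine cases; that conclusion is also reported in the survey \cite{Sh}. The main source of the difference is a sign, explained in Remark \ref{rem:sign}.

In \cite{DMS} the map $\mu$ is shown to have degree one by classifying the elliptic fibrations on a very general $X$. It is shown to be \'etale using the unobstructedness theorems of Tian, Todorov and Ran, and proper using the valuative criterion and monodromy. The Picard group is then reached through the Stein property of the singular coarse space, a computer enumeration, and matrix calculations case by case. Here we recover the three coordinates on the universal cover of a family from one functional equation, and this inverts $\mu$. A pair of invariants of $G$ replaces the computer enumeration, one transfer argument gives (2), and one determinant disposes of nine cases of (3).

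Several of the ideas are borrowed. Treating a torus quotient through its crystallographic group goes back to Bieberbach. The closest work on moduli is that of Catanese and Corvaja \cite{CC} on Teichm\"uller spaces of free quotients, extended to non-free quotients in \cite{Ca24}. See also \cite{GK} for the lifting of isomorphisms and \cite{Gr} for local deformations. That complex tori remain tori under deformation in the large is due to Andreotti and Stoll \cite{AS} and Catanese \cite{Ca04}, and Lemma \ref{disc} adapts Catanese's Albanese argument. The use of topological classes to obtain base change is familiar from \cite{De}. We assume none of these results, since in the present situation the direct arguments are short. The group $H'$, the use of the exponential sequence and of $\Gamma(2)$, and the trivialization of $\lambda^{\otimes12}$ come from \cite{DMS}.

\section{The moduli spaces}\label{sec:spaces}

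\subsection{Notation}
\begin{eqnarray*}
T&:=&\R^6/\Z^6,\ \mbox{with coordinates $(x_i,y_i)$ on the three planes of $\R^6=(\R^2)^3$}\\
V&:=&(\tfrac12\Z/\Z)^2=\{0,e,f,e+f\},\ \mbox{where } e=(\tfrac12,0),\ f=(0,\tfrac12)\\
\Gamma&:=&SL(2,\Z)\\
S&:=&\Gamma/\Gamma(2)=SL(V)\\
\fS_3&:=&\mbox{the group of permutations of the three planes}\\
\cU^3&:=&\HH^3\times T,\ \mbox{with holomorphic coordinates $\tau_i$ and } z_i=x_i+\tau_iy_i .
\end{eqnarray*}

Throughout, $G$ is a group of affine transformations of $T$ with translation parts in $V^3$. Its linear parts are the four maps that change the sign on an even number of planes. We write $G_S\subset V^3$ for its subgroup of translations. As in \cite{DW}, we assume that $G$ is \emph{essential}: no nonzero element of $G_S$ lies in a single factor $V$. The ten groups of Theorem \ref{main} are listed in the Appendix.

Let $\Pi$ be the group of all lifts to $\R^6$ of elements of $G$, so that $X=T/G=\R^6/\Pi$. An element $g\in\Pi$ acts on the $i$th plane by
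\[
(x_i,y_i)\longmapsto\chi_i(g)\,(x_i,y_i)+(p_i(g),q_i(g)).
\]
The signs $\chi_1,\chi_2,\chi_3$ are distinct nontrivial characters of $G$.

\subsection{The spaces and the maps}\label{spaces}

The \emph{standard family} is $\X:=\cU^3/G\to\HH^3$, with fibers $X_\tau$. The group $T\rtimes(\Gamma^3\rtimes\fS_3)$ acts holomorphically on $\cU^3$. Here $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ acts on a factor by
\begin{equation}\label{action}
(\tau,z)\longmapsto\left(\frac{a\tau+b}{c\tau+d},\ \frac{z}{c\tau+d}\right),
\qquad\mbox{so that}\qquad (x,y)\longmapsto(ax-by,\,-cx+dy).
\end{equation}
Let $H$ be the normalizer of $G$ in this group, and put $H':=H/G$. Then $H'$ acts on $\X\to\HH^3$.

Let $B$ be a complex space, possibly singular or nonreduced. A \emph{family of complex structures on $X$} over $B$ is a family of complex orbifolds $\cX\to B$, with charts smooth over $B$, which locally on $B$ is homeomorphic to $X\times B$ as a family of orbifolds. Isomorphisms are biholomorphic maps over $B$. We impose no polarization or K\"ahler condition. These families form a stack, and $M_X$ is its connected component containing the $X_\tau$. The standard family defines
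\[
\mu:[\HH^3/H']\longrightarrow M_X .
\]
Following \cite[\S2.1]{DMS}, $M_{\overline X}$ denotes the covering of $M_X$ that parametrizes K\"ahler crepant resolutions $\overline X\to X$.

A \emph{marking} of a family is a choice of topological trivialization. It provides an orbifold covering $\widetilde\cX$, homeomorphic to $\R^6\times B$, on which $\Pi$ acts holomorphically. It also provides a smooth proper map
\[
\pi:\cY:=\widetilde\cX/\Z^6\longrightarrow B,\qquad \cX=\cY/G .
\]
The points of $\R^6$ with nontrivial stabilizer form a locally finite union of affine planes. Their complement is simply connected, and is the universal cover of the smooth locus of $X$. Locally on $B$, an isomorphism of families therefore lifts to the coverings $\widetilde\cX$ away from the singularities of the fibers, and the lift extends by Hartogs' theorem. It normalizes $\Pi$ and is unique up to $\Pi$.

\begin{rem}
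In \cite[\S2.1]{DMS} the stack of complex structures, of dimension $h^{2,1}$, is also described in terms of flat algebraic deformations. For singular $X$ these must be understood to preserve the orbifold charts, as ours do. For instance, in case (0-1) the space $X$ is a double cover of $(\mathbb P^1)^3$ branched in tridegree $(4,4,4)$, and so has flat smoothings. Starting from algebraic families does not change the analytic stack: the $X_\tau$ are projective, so are their infinitesimal deformations by Lemma \ref{open}, and GAGA applies.
\end{rem}

\subsection{The plan}

Section \ref{sec:aut} determines $H$ modulo $2$. Sections \ref{sec:global} and \ref{sec:res}, which do not depend on it, prove part (1) of Theorem \ref{main}. Section \ref{sec:pic} proves the rest. Besides Grauert's coherence theorem, the proper mapping theorem and Cartan's Theorem B, we use two textbook facts.

\emph{Base change} \cite[Ch.~III]{BS}. Let $\pi:\cY\to B$ be smooth and proper with connected fibers. Then $\pi_*\cO_\cY=\cO_B$. If $(R^1\pi_*\cO_\cY)_o\to H^1(\cY_o,\cO)$ is onto for some $o\in B$, then $R^1\pi_*\cO_\cY$ is free near $o$, with fiber $H^1(\cY_o,\cO)$ at $o$.

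\emph{Transfer} \cite[III.9--10]{Br}. In group cohomology, the kernel of restriction to a subgroup of finite index $n$ is killed by $n$. If the subgroup is normal and $n$ is invertible on the coefficients, restriction is an isomorphism onto the invariants of the quotient group.

\section{Automorphisms of the standard family}\label{sec:aut}

\subsection{Two invariants of $G$}

The group $G$ is an elementary abelian $2$-group. Choose a complement $\{1,g_1,g_2,g_3\}$ to $G_S$, numbered so that $\chi_i(g_i)=1$. On the $i$th factor of $T$, the element $g_i$ is the translation by some $\delta_i\in V$. Let $D\subset V^3$ be the set of triples $\delta=(\delta_1,\delta_2,\delta_3)$ arising from all complements. The other complements are obtained by multiplying $g_1,g_2,g_3$ by $s,s',s+s'\in G_S$, so
\begin{equation}\label{D}
D=\delta+R,\qquad R:=\{(s_1,\,s_2',\,s_3+s_3'):\ s,s'\in G_S\}.
\end{equation}
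Let $L_0$ be the image of $H$ in $S^3\rtimes\fS_3$.

\begin{prop}\label{normalizer}
We have $\Gamma(2)^3\subset H\subset T[4]\rtimes(\Gamma^3\rtimes\fS_3)$, and $L_0$ is the stabilizer of the pair $(G_S,D)$.
\end{prop}

\begin{proof}
The group $\Gamma(2)^3$ centralizes $G$. Conjugation by $\epsilon\in T$ adds $2\epsilon_j$ to the $j$th translation component of $g$ if $\chi_j(g)=-1$, and leaves that component alone otherwise. Since $\Gamma^3\rtimes\fS_3$ preserves $V^3$, the translation part $\epsilon$ of an element of $H$ satisfies $2\epsilon\in V^3$. This proves the inclusions, and shows that conjugation by $T$ does not change $(G_S,D)$.

Conversely, on the $j$th factor the two elements $g_i$ with $i\ne j$ are point reflections whose product is the translation by $\delta_j$. Moving the origin, as in \cite{DW}, turns the first into $-1$ and so determines the second. Thus $\delta$ determines the complement, and $(G_S,D)$ determines $G$, up to conjugation by $T$. Finally, $\ell\in\Gamma^3\rtimes\fS_3$ is the linear part of an element of $H$ exactly when $\ell G\ell^{-1}$ is conjugate to $G$ under $T$. This means $(\ell G_S,\ell D)=(G_S,D)$.
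\end{proof}

\subsection{Computation of $L_0$}

For $0\neq v\in V$ put $\underline v=(v,v,v)$ and $N_v=\langle(v,v,0),(0,v,v)\rangle$. Let $S_v\cong\Z/2$ be the stabilizer of $v$ in $S$, and let $(S_v^3)^+$ consist of the triples with an even number of nontrivial entries. The middle columns of Table \ref{table} come from the Appendix and \eqref{D}. When $D=R$, the set $D$ is determined by $G_S$ and imposes no further condition.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
Case & $G_S$ & $D$ & $L_0$\\ \hline
(0-1) & $0$ & $R$ & $S^3\rtimes\fS_3$\\
(0-4) & $0$ & $\{\underline e\}$ & $S_e^3\rtimes\fS_3$\\ \hline
(1-1) & $\langle\underline f\rangle$ & $R$ & $S_f^3\rtimes\fS_3$\\
(1-5) & $\langle\underline f\rangle$ & $\underline e+N_f$ & $(S_f^3)^+\rtimes\fS_3$\\
(1-11) & $\langle(f,f,0)\rangle$ & $\underline e+(\langle f\rangle^2\times0)$ & $(S_f^2\times S_e)\rtimes\langle(1\,2)\rangle$\\ \hline
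(2-1) & $\langle\underline e,\underline f\rangle$ & $R$ & $S\times\fS_3$\\
(2-9) & $N_e$ & $R$ & $S_e^3\rtimes\fS_3$\\
(2-12) & $N_e$ & $\underline f+\langle e\rangle^3$ & $S_e^3\rtimes\fS_3$\\ \hline
(3-5) & $N_e+\langle\underline f\rangle$ & $R$ & $(S_e^3)^+\rtimes\fS_3$\\ \hline
(4-1) & $N_e+N_f$ & $R$ & $S\times\fS_3$
\end{tabular}
\medskip
\caption{The groups $L_0$. In $S\times\fS_3$ the factor $S$ is the diagonal of $S^3$.}
\label{table}
\end{table}

We check the last column. In case (1-11) the third factor is distinguished, the first two components of an element of $S^3$ must fix $f$, and the third must fix $e$. In all other rows the data are invariant under $\fS_3$, so only $L_0\cap S^3$ is needed. The stabilizer in $S^3$ of $\underline v$, or of $N_v$, is $S_v^3$. For $w\ne0,v$, an element of $S_v^3$ adds $v$ to those entries of $\underline w$ where it acts nontrivially. So it always preserves $\underline w+\langle v\rangle^3$, and it preserves $\underline w+N_v$ exactly when it lies in $(S_v^3)^+$. This also covers (3-5), where $N_e$ is the set of elements of $G_S$ having a zero entry. In (2-1) and (4-1), $G_S$ is the diagonal or the sum-zero subspace of $V^3$, and its stabilizer in $S^3$ is the diagonal.

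\begin{rem}\label{rem:212}
For (2-12), \cite[Table 1]{DMS} lists a smaller group. To see a missing element directly, apply the involution in $S_e$ to the first factor and then translate by an $\epsilon$ with $2\epsilon=(e,0,e)$. Conjugation by this map fixes $G_S$, and multiplies each of the two generating twists by $(e,0,e)\in G_S$.
\end{rem}

\section{Global geometry of $M_X$}\label{sec:global}

We show first that $\mu$ is fully faithful, and then that every family comes locally from $\X$.

\begin{lem}\label{ff}
Let $\tau,\tau':B\to\HH^3$ be holomorphic. Locally on $B$, every isomorphism $\tau^*\X\to\tau'^*\X$ is induced by a unique $h\in H'$ with $h\tau=\tau'$.
\end{lem}

\begin{proof}
Lift the isomorphism to a map $\phi:B\times\C^3\to B\times\C^3$ normalizing $\Pi$, as in \S\ref{spaces}. The translations in $\Pi$ form a lattice $\Lambda$. They are the elements with finitely many conjugates, so $\phi$ normalizes $\Lambda$. The derivatives of $\phi$ along the fibers are then $\Lambda$-periodic, hence are functions on $B$. Thus $\phi(z)=\alpha z+\beta$ with coefficients in $\cO_B$.

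Over a chosen point of $B$, the map $\phi$ is an affine transformation $h$ of $\R^6$ normalizing $\Pi$. Its linear part permutes the three planes, which are the eigenspaces of the distinct characters $\chi_i$. It respects their orientations because $\phi$ is holomorphic. It respects their lattices $\Z^2$ because, $G$ being essential, these are the intersections of the planes with $\Lambda$. So $h$ defines an element of $H$.

After composing with $h^{-1}$ we may assume that $\phi$ commutes with $\Pi$. The unit translations in the $x_i$ now give $\alpha=1$, those in the $y_i$ give $\tau=\tau'$, and the elements with $\chi_i=-1$ give $\beta_i=0$. For uniqueness, an element of $H$ that induces the identity on a fiber $X_\tau$ lifts to an element of $\Pi$, so it lies in $G$.
\end{proof}

Now let $\cX\to B$ be any marked family, and fix $i$. Given holomorphic functions $u,v$ on $B$, consider the following equation for a holomorphic function $w$ on $\widetilde\cX$:
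\begin{equation}\label{eq}
w\circ g=\chi_i(g)\,w+u\,p_i(g)+v\,q_i(g)\qquad(g\in\Pi).
\end{equation}
On the standard family, $z_i$ is a solution for $(u,v)=(1,\tau_i)$. The restrictions of $p_i$ and $q_i$ to $\Z^6$ are classes in $H^1(T,\Z)$. They define sections $[p_i]$ and $[q_i]$ of $R^1\pi_*\cO_\cY$, on which $G$ acts through $\chi_i$.

\begin{lem}\label{solve}
Equation \eqref{eq} has at most one solution. It has one if and only if $u[p_i]+v[q_i]=0$.
\end{lem}

\begin{proof}
The difference of two solutions is a function on $\cY$, hence comes from $B$. It is therefore $G$-invariant. It also transforms by $\chi_i\ne1$, so it is zero. In particular, existence is a local question on $B$.

The section $u[p_i]+v[q_i]$ is the class of the cocycle $up_i+vq_i$ for the $\Z^6$-covering $\widetilde\cX\to\cY$. It vanishes exactly when, locally on $B$, some $w$ satisfies \eqref{eq} for all $g\in\Z^6$. For such a $w$, the function $\chi_i(g)\bigl(w\circ g-up_i(g)-vq_i(g)\bigr)$ depends only on the image of $g\in\Pi$ in $G$. Its average over $G$ solves \eqref{eq}.
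\end{proof}

\begin{lem}\label{open}
If the fiber of $\cX$ over $o\in B$ is isomorphic to some $X_{\tau^0}$, then near $o$ the family $\cX$ is a pullback of $\X$.
\end{lem}

\begin{proof}
Choose a marking that restricts over $o$ to the given isomorphism. The three sections $[q_i]$ restrict to a basis of $H^1(\cY_o,\cO)$, namely the $(0,1)$-parts of the $dy_i$. By base change they form a basis of $R^1\pi_*\cO_\cY$ near $o$. Since the $\chi_i$ are distinct,
\[
[p_i]+\tau_i[q_i]=0
\]
for unique holomorphic functions $\tau_i$. As $dx_i+\tau_i^0dy_i$ has type $(1,0)$, we have $\tau(o)=\tau^0$, so $\tau$ takes values in $\HH^3$ near $o$. Let $z_i$ solve \eqref{eq} for $(u,v)=(1,\tau_i)$. Then $(z_1,z_2,z_3)$ descends to a $G$-equivariant map
\[
\Phi:\cY\longrightarrow\tau^*\cU^3 .
\]
By the uniqueness in Lemma \ref{solve}, $\Phi$ is the identity over $o$. Both sides are smooth and proper over $B$, so $\Phi$ is an isomorphism near $o$. Now divide by $G$.
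\end{proof}

\begin{lem}\label{disc}
If in Lemma \ref{open} the base $B$ is a disc, then $\cX$ is a pullback of $\X$ over all of $B$.
\end{lem}

\begin{proof}
A bundle over a disc is trivial, so we may choose the marking over all of $B$. The relations $(u,v)$ between $[p_i]$ and $[q_i]$ form a coherent subsheaf of $\cO_B^2$. It has rank one near $o$, so it is free of rank one. Let $(u,v)$ be a generator, and let $w$ solve \eqref{eq}.

We claim that $u(t)$ and $v(t)$ are linearly independent over $\R$ for every $t\in B$. If not, rescale by a constant so that both are real. Then $\im w$ descends to a pluriharmonic function on the compact manifold $\cY_t$. By the maximum principle, $w$ is constant on the fiber over $t$. Equation \eqref{eq} then forces $u$, $v$ and $w$ to vanish there. Dividing all three by a coordinate centered at $t$ gives, by Lemma \ref{solve}, a relation that is not a multiple of $(u,v)$. This proves the claim.

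So $\tau_i=v/u$ is holomorphic and never real, and hence stays in $\HH$. The functions $z_i=w/u$ extend $\Phi$ over $B$. On each fiber, $\Phi$ is a map of real tori inducing the identity on $\pi_1=\Z^6$. It has degree $\pm1$, so its Jacobian does not vanish identically on any fiber. The zero divisor of the fiberwise Jacobian has analytic image in $B$. This image misses $o$, so it is discrete. The divisor is thus a union of fibers, and is therefore empty. Hence $\Phi$ is an unramified covering of degree one on every fiber, and so an isomorphism.
\end{proof}

\begin{thm}\label{iso}
The map $\mu:[\HH^3/H']\to M_X$ is an isomorphism.
\end{thm}

\begin{proof}
By Lemmas \ref{ff} and \ref{open}, $\mu$ is an isomorphism onto the open substack of families whose fibers are all of the form $X_\tau$. Any two points of a connected complex space are joined by a chain of holomorphic discs. So by Lemma \ref{disc} this substack is also closed, and it equals the connected stack $M_X$.
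\end{proof}

\section{The central resolution}\label{sec:res}

Near each of its points, $X_\tau$ is isomorphic to an open subset of $\C^3/(\Z/2)^2$, where the group acts by even sign changes. The \emph{central} resolution of this model is the crepant resolution that is symmetric in the three coordinates. It is well known as Nakamura's Hilbert scheme of orbits \cite{Na}. We write $M_{\overline X,\mathrm{central}}\subset M_{\overline X}$ for the locus where this resolution is chosen at every point.

\begin{prop}
The central resolution is the blowup of the reduced singular locus. The stack $M_{\overline X,\mathrm{central}}$ is a connected component of $M_{\overline X}$, and it maps isomorphically to $M_X$.
\end{prop}

\begin{proof}
The model has coordinate ring $\C[z_1^2,z_2^2,z_3^2,z_1z_2z_3]$, and its singular locus has ideal $(z_1z_2z_3,\,z_1^2z_2^2,\,z_2^2z_3^2,\,z_3^2z_1^2)$. The four charts of the blowup have coordinate rings
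\[
\C\left[\frac{z_2z_3}{z_1},\frac{z_3z_1}{z_2},\frac{z_1z_2}{z_3}\right]
\qquad\mbox{and}\qquad
\C\left[z_i^2,\,z_j^2,\,\frac{z_k}{z_iz_j}\right],\quad\{i,j,k\}=\{1,2,3\}.
\]
Each chart is a copy of $\C^3$ whose coordinate volume form is $\pm4\,dz_1\wedge dz_2\wedge dz_3$. So the blowup is smooth, crepant and symmetric.

Locally, $\X$ is the product of this model with the base. Blowing up its singular locus therefore gives an $H'$-equivariant family of central resolutions, and these are projective because the $X_\tau$ are. By Theorem \ref{iso} this is a section of the covering $M_{\overline X}\to M_X$, with image $M_{\overline X,\mathrm{central}}$. A section of a covering of a connected base is an isomorphism onto a component.
\end{proof}

The resolution is crepant, so this isomorphism identifies the two Hodge bundles.

\section{Picard groups and Hodge bundles}\label{sec:pic}

\subsection{Picard groups}

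Write $\Gamma(2)=\{\pm I\}\times F$, where $F$ consists of the matrices with diagonal entries congruent to $1$ modulo $4$. Classically, $F$ acts freely on $\HH$ with quotient $P:=\C\setminus\{0,1\}$, and $S$ acts on $P$ by permuting the three punctures faithfully. Since $G$ acts trivially on $\HH^3$, the group $F^3$ embeds in $H'$. By Proposition \ref{normalizer} its index $n$ divides $4^6\cdot12^3\cdot6$.

\begin{thm}
We have $\Pic(M_X)\cong H^2(H',\Z)$. This group is finitely generated, and its torsion is killed by $n$. In particular it has no $p$-torsion for $p>3$.
\end{thm}

\begin{proof}
Both $\HH^3$ and $P^3$ are Stein manifolds, so $H^k(F^3,\cO(\HH^3))=H^k(P^3,\cO)=0$ for $k>0$. By transfer, $H^k(H',\cO(\HH^3))=0$ for $k>0$. Every line bundle on $\HH^3$ is trivial, so line bundles on $[\HH^3/H']$ are classified by factors of automorphy. The exact sequence $0\to\Z\to\cO(\HH^3)\to\cO^*(\HH^3)\to1$ now gives
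\[
\Pic(M_X)=H^1(H',\cO^*(\HH^3))\cong H^2(H',\Z).
\]
The group $H'$ is finitely presented, because its finite index subgroup $F^3$ is. Hence $H^2(H',\Z)$ is finitely generated. Its torsion restricts to zero in the free abelian group $H^2(F^3,\Z)=H^2(P^3,\Z)$, so by transfer it is killed by $n$.
\end{proof}

\subsection{Computing the rank}

The rank of $\Pic(M_X)$ is given by the case $K=\Q$ of the next theorem.

\begin{thm}\label{rank}
Let $K$ be a field of characteristic different from $2$ and $3$. Then $H^2(H',K)$ has dimension $1$ in case \textup{(1-11)}, and vanishes in the other nine cases.
\end{thm}

\begin{proof}
By Proposition \ref{normalizer}, the kernel of the action of $H'$ on $\HH^3$ is a finite $2$-group, which does not affect cohomology with coefficients in $K$. The quotient by this kernel contains $F^3$ as a normal subgroup with quotient $L_0$. By transfer and the K\"unneth formula,
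\[
H^2(H',K)=H^2(P^3,K)^{L_0}=\Bigl(\bigoplus_{i<j}W_i\otimes W_j\Bigr)^{L_0},
\]
where $W_i$ is the $i$th copy of the two-dimensional space $W=H^1(P,K)$. The loops around the three punctures span $H_1(P,K)$ and have sum zero. An involution $\iota\in S$ exchanges two of them, so it has eigenvalues $1$ and $-1$ on $W$.

Let $\xi=\xi_{12}+\xi_{13}+\xi_{23}$ be invariant. In every row of Table \ref{table}, the group $L_0$ contains the transposition $(1\,2)$ and an element of the form $(\iota,\iota,*)$. The transposition acts by
\begin{equation}\label{sign}
\pr_1^*\alpha\cup\pr_2^*\beta\ \longmapsto\ \pr_2^*\alpha\cup\pr_1^*\beta=-\pr_1^*\beta\cup\pr_2^*\alpha ,
\end{equation}
so $\xi_{12}$ lies in $\bigwedge^2W\subset W\otimes W$. On this line $(\iota,\iota,*)$ acts by $\det(\iota|_W)=-1$. Hence $\xi_{12}=0$.

In nine cases $\fS_3\subset L_0$, and so $\xi=0$. In case (1-11), the invariants of $S_f^2\times S_e$ in $W_1\otimes W_3$ and in $W_2\otimes W_3$ are two lines. The transposition exchanges them, which leaves one invariant line.
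\end{proof}

\begin{rem}\label{rem:sign}
In the order of Table \ref{table}, the ranks listed in \cite[Table 2]{DMS} are $0,1,1,1,2,1,1,3,1,1$. The calculation there lets $\fS_3$ permute the K\"unneth summands without the sign in \eqref{sign}. Case (2-12) is also affected by Remark \ref{rem:212}.

The coarse space $P^3/L_0$ has the same rational cohomology as $M_X$, and gives an independent check. We have $P/S_v\cong\C^*$. In cases (0-4), (1-1), (2-9) and (2-12) the coarse space is therefore $\Sym^3\C^*\cong\C^2\times\C^*$, whose second Betti number is $0$. In case (1-11) it is $(\Sym^2\C^*)\times\C^*\cong\C\times(\C^*)^2$, whose second Betti number is $1$.
\end{rem}

\subsection{Hodge bundles}

The $G$-invariant relative form $\Omega=dz_1\wedge dz_2\wedge dz_3$ trivializes the pullback of $\lambda$ to $\HH^3$. Let $\Delta$ be the modular discriminant, which has weight $12$ and no zeros in $\HH$.

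\begin{thm}
The bundle $\lambda$ is nontrivial, and $\sigma=\Delta(\tau_1)\Delta(\tau_2)\Delta(\tau_3)\,\Omega^{\otimes12}$ trivializes $\lambda^{\otimes12}$. The function
\[
\mathcal K=-\sum_{i=1}^3\log\Bigl(|\Delta(\tau_i)|^{1/6}\,\im\tau_i\Bigr)
\]
is a global K\"ahler potential for the Weil-Petersson metric on $M_X$.
\end{thm}

\begin{proof}
The element $(-I,I,I)\in\Gamma(2)^3\subset H$ fixes every point of $\HH^3$ and sends $\Omega$ to $-\Omega$. So $\lambda$ has no nonzero section.

Translations fix $\Omega$, and permutations change it at most by a sign. By \eqref{action}, an element of the $i$th copy of $\Gamma$ divides it by $c\tau_i+d$. So the nowhere vanishing section $\sigma$ is $H'$-invariant.

The squared Hodge norm of $\Omega$ is a constant multiple of $\prod_i\im\tau_i$. Hence $\mathcal K=-\frac1{12}\log\lVert\sigma\rVert^2$ up to an additive constant, and $\mathcal K$ is invariant. Since $\log|\Delta|$ is harmonic, $\sqrt{-1}\,\partial\bar\partial\mathcal K=-\sqrt{-1}\,\partial\bar\partial\log\lVert\Omega\rVert^2$, which is the Weil-Petersson form.
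\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Open problems}

Two questions raised in \cite{DMS} are not settled here: the exact torsion subgroup of $\Pic(M_X)$, and the structure of the other components of $M_{\overline X}$. In nine cases the first now asks for the whole Picard group.

Theorem \ref{iso} holds for every essential $G$, with $M_X$ defined as in \S\ref{spaces}. When $h^{2,1}>3$, however, $\overline X$ has deformations that do not come from the orbifold. Can the coordinates of Section \ref{sec:global} be supplemented so as to describe these larger moduli spaces?

\appendix

\section{The ten groups of \cite{DW}}

In the table below, $v\pm$ denotes the map $z\mapsto\pm z+v$ of one factor. The half periods $e$ and $f$ are written $1$ and $\tau$ in \cite[Table 1]{DW}. The twists listed are $g_1$ and $g_2$, and $g_3=g_1g_2$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
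\begin{tabular}{c|c|c|c}
Case & Twists & Generators of $G_S$ & $\delta$\\ \hline
(0-1) & $(0+,0-,0-),\ (0-,0+,0-)$ & & $0$\\
(0-4) & $(e+,0-,0-),\ (0-,e+,e-)$ & & $\underline e$\\ \hline
(1-1) & $(0+,0-,0-),\ (0-,0+,0-)$ & $(f,f,f)$ & $0$\\
(1-5) & $(e+,0-,0-),\ (0-,e+,e-)$ & $(f,f,f)$ & $\underline e$\\
(1-11) & $(e+,0-,0-),\ (0-,e+,e-)$ & $(f,f,0)$ & $\underline e$\\ \hline
(2-1) & $(0+,0-,0-),\ (0-,0+,0-)$ & $(e,e,e),(f,f,f)$ & $0$\\
(2-9) & $(0+,0-,0-),\ (0-,0+,0-)$ & $(0,e,e),(e,0,e)$ & $0$\\
(2-12) & $(f+,0-,0-),\ (0-,f+,f-)$ & $(0,e,e),(e,0,e)$ & $\underline f$\\ \hline
(3-5) & $(0+,0-,0-),\ (0-,0+,0-)$ & $(0,e,e),(e,0,e),(f,f,f)$ & $0$\\ \hline
(4-1) & $(0+,0-,0-),\ (0-,0+,0-)$ & $(0,f,e),(f,e,0),(e,0,f),(e,e,e)$ & $0$
\end{tabular}
\end{center}
\medskip

Table \ref{table} uses these coordinates except in case (4-1). There $G_S$ has dimension $4$ and meets each factor $V$ trivially, so each factor maps isomorphically to $V^3/G_S$. Identifying the factors by these maps turns $G_S$ into $\{s_1+s_2+s_3=0\}=N_e+N_f$. This change of basis is conjugation by an element of $\Gamma^3$. It fixes the twists and does not affect $[\HH^3/H']$.

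\end{document}
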